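\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\pd}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\AYM}{\mathcal{A}_{\rm YM}}
\newcommand{\ASS}{\mathcal{A}_{\rm SS}}

\begin{document}
\begin{frontmatter}

\title{Supersymmetric Higher Derivative Theories for Interacting Massless Gravitons in Minkowski Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massless gravitons can interact through the pseudo-linear Gauss-Bonnet vertex alone, with no Einstein vertex. Bai and Xing left open whether this theory has a supersymmetric version. We show that the answer depends on the dimension. In $D=5,6$ we give cubic actions that are invariant off shell under eight supercharges. In $D=5$ we give a local cubic action whose tree amplitudes preserve sixteen supercharges at every multiplicity. In $D=10$ there is no supersymmetric version, whatever higher vertices are added: supersymmetry at five points forces a $B\wedge R^4$ coupling that gauge invariance at six points forbids. When the Einstein vertex is restored, the same argument fixes the $t_8(\tr R^2)^2$ coupling to its heterotic value.
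\end{abstract}

\begin{keyword}
massless graviton \sep higher derivatives \sep supersymmetry \sep scattering amplitude
\end{keyword}
\end{frontmatter}

\section{Introduction}

A theory of interacting massless gravitons need not be generally covariant. Wald observed that the gauge symmetry can stay linear if the vertices carry enough derivatives \cite{Wald}, and such theories were developed in Refs.~\cite{BDGH,Hint,HS,BHJ}. Bai and Xing \cite{BX} organized them by their three-point amplitudes. In terms of
\begin{align}
\AYM&=(\e_1\cdot\e_2)(\e_3\cdot p_1)+(\e_2\cdot\e_3)(\e_1\cdot p_2)+(\e_3\cdot\e_1)(\e_2\cdot p_3),\nonumber\\
\ASS&=(\e_1\cdot p_2)(\e_2\cdot p_3)(\e_3\cdot p_1),\nonumber
\end{align}
the parity-even three-graviton amplitude is $\alpha_2\AYM^2+\alpha_4\AYM\ASS+\alpha_6\ASS^2$. Here $\alpha_2$ is the gravitational coupling, which vanishes in Wald's theories. They found that $\alpha_4$ comes from a unique vertex invariant under linearized diffeomorphisms,
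\begin{equation}
S^{(3)}_4=\int\mathrm{d}^Dx\ \delta^{\mu_1\cdots\mu_5}_{\nu_1\cdots\nu_5}\,h_{\mu_1}^{\nu_1}\,\pd_{\mu_2}\pd^{\nu_2}h_{\mu_3}^{\nu_3}\,\pd_{\mu_4}\pd^{\nu_4}h_{\mu_5}^{\nu_5},
\label{S4}
\end{equation}
which is nontrivial for $D\ge5$. Any supersymmetry excludes $\alpha_6$, and maximal supersymmetry excludes $\alpha_4$ \cite{CEMZ}. The $S^{(3)}_4$ theory is therefore the only candidate, and Ref.~\cite{BX} posed its supersymmetrization, possibly half-maximal, as an open problem.

Earlier work treats the Gauss-Bonnet term as a correction to supergravity, with $\alpha_2\ne0$. Off-shell invariants with eight supercharges are known in $D=5$ \cite{HOT,OP} and $D=6$ \cite{NOPT}. In $D=10$ the completion was built order by order in $\alpha'$ \cite{BdR}, and four-point amplitudes were recently bootstrapped \cite{BKR}. Higher-point amplitudes are known to give nonlinear constraints on the couplings if one also imposes color-kinematics duality \cite{CLP} or a parity condition on scalar amplitudes \cite{EHM,CHW}. We impose neither. Our results are:
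\begin{itemize}
\item \textbf{Theorem 1.} In $D=5$ and $D=6$, the $S^{(3)}_4$ theory extends to a local cubic action with undeformed gauge symmetries and eight linearly realized off-shell supersymmetries.
\item \textbf{Theorem 2.} In $D=5$, it extends to a local cubic action for an $\mathcal N=4$ graviton multiplet and one vector multiplet, all of whose tree amplitudes obey the Ward identities of sixteen supercharges.
\item \textbf{Theorem 3.} Consider a local theory in $D=10$ with one $\mathcal N=1$ graviton multiplet, any number of vector multiplets, and supersymmetric tree amplitudes. If $\alpha_4\neq0$, then $\alpha_2\ne0$. Moreover, the coefficient $c$ of $t_8(\tr R^2)^2$ obeys $\alpha_2\,c=c_{\rm h}\,\alpha_4^3$, where $c_{\rm h}\neq0$ is the same constant as in the heterotic string.
\end{itemize}
Theorems 2 and 3 are the main results. The vertices of Theorem 1 are presumably related to cubic truncations of the invariants in Refs.~\cite{OP,NOPT}, though we have not compared them term by term.

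Section \ref{sec:L} constructs the Lagrangians. Section \ref{sec:A} derives their amplitudes and completes the proof of Theorem 2. Section \ref{sec:O} proves Theorem 3, and Section \ref{sec:S} lists the remaining cases. Three appendices contain technical proofs.

\section{Lagrangians}
\label{sec:L}

In $D=5$ the vertex \eqref{S4} is the square of the Chern-Simons vertex $A\wedge F\wedge F$. (For the analogous observation in $D=7$, see Ref.~\cite{CCEKZ}.) The Chern-Simons vertex has a cubic off-shell supersymmetric completion, so we can supersymmetrize either factor or both. We use products of multiplets in the spirit of Ref.~\cite{ABDHN}.

The abelian vector multiplet $\phi=(A_\mu,\sigma,\psi^i,Y^{ij})$ transforms as
\begin{align}
&\delta A_\mu=\tfrac12\bar\varepsilon\gamma_\mu\psi,\qquad \delta\sigma=\tfrac i2\bar\varepsilon\psi,\qquad \delta Y^{ij}=-\tfrac12\bar\varepsilon^{(i}\slashed\pd\psi^{j)},\nonumber\\
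&\delta\psi^i=-\tfrac14\gamma\cdot F\varepsilon^i-\tfrac i2\slashed\pd\sigma\,\varepsilon^i-Y^{ij}\varepsilon_j .
\label{susy}
\end{align}
We use the conventions of Ref.~\cite{Berg}, and its result that the integrals of
\begin{align}
L_2&=-\tfrac14F^2-\tfrac12(\pd\sigma)^2-\tfrac12\bar\psi\slashed\pd\psi+Y^{ij}Y_{ij},\nonumber\\
L_3&=\sigma L_2-\tfrac1{24}\e^{\mu\nu\rho\sigma\lambda}A_\mu F_{\nu\rho}F_{\sigma\lambda}-\tfrac i8\bar\psi\gamma\cdot F\psi-\tfrac i2\bar\psi^i\psi^jY_{ij}
\label{L3}
\end{align}
are separately invariant. Write $L_3=C(\phi,\phi,\phi)$ with $C$ symmetric and trilinear. Then $\int C(\phi_1,\phi_2,\phi_3)$ is supersymmetric, and gauge invariant in each argument. Write also $\int L_2=\frac12\int\langle\phi,K\phi\rangle$, and define
\begin{equation}
K={\rm diag}(\Box\eta_{\mu\nu}-\pd_\mu\pd_\nu,\ \Box,\ -\slashed\pd,\ 2),\qquad
K'={\rm diag}(\eta_{\mu\nu},\ 1,\ -\slashed\pd,\ \tfrac12\Box).\nonumber
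\end{equation}

A source for $\phi$ is a linear multiplet $Z$, which transforms so that $\int\langle Z,\phi\rangle$ is invariant. Its vector component is conserved, and can be written as the dual field strength of a $(D-2)$-form. On sources $KK'=\Box$, and on vector multiplets $K'K=\Box$ up to a gauge transformation. Since $K$ commutes with supersymmetry, so does $K'$, up to a gauge transformation. Hence $\int\langle Z,K'Z\rangle$ is invariant.

\paragraph{Eight supercharges}
Let $\Phi_\nu=(e_{\mu\nu},\sigma_\nu,\psi^i_\nu,Y^{ij}_\nu)$ be a vector multiplet with an extra Lorentz index. It contains the graviton and a two-form, $e_{\mu\nu}=h_{\mu\nu}+B_{\mu\nu}$. In $D=5$ take the action $S_2+S_3$, where
\begin{align}
S_2&=\int\Big(\tfrac12\langle\Phi^\nu,K\Phi_\nu\rangle+\langle Z,\pd^\nu\Phi_\nu\rangle-\tfrac12\langle Z,K'Z\rangle\Big),\label{S2}\\
S_3&=g\int\e^{\nu\rho\sigma\kappa\lambda}\,C(\Phi_\nu,\pd_\rho\Phi_\sigma,\pd_\kappa\Phi_\lambda).\label{S3}
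\end{align}
Each term is invariant under \eqref{susy} and under $\delta e_{\mu\nu}=\pd_\mu\xi_\nu$. There is a second gauge symmetry,
\begin{equation}
\delta\Phi_\nu=\pd_\nu\Lambda,\qquad\delta Z=K\Lambda,
\label{gauge2}
\end{equation}
where $\Lambda$ is an arbitrary vector multiplet. The variation of $S_3$ is a total derivative. The variation of $S_2$ is $\int\langle Z,(\Box-K'K)\Lambda\rangle=0$.

To find the spectrum, use \eqref{gauge2} to set $Z=0$. The free equations become $K\Phi_\nu=0$ and $\pd^\nu\Phi_\nu=0$ up to gauge, and the residual parameters obey $K\Lambda=0$. The states are thus an on-shell vector multiplet tensored with $D-2$ transverse polarizations. In $D=5$ this is a graviton multiplet and one vector multiplet. Only the Chern-Simons term of $C$ contributes to the $h^3$ part of $S_3$, which is therefore a nonzero multiple of \eqref{S4}.

In $D=6$ put $A_M=(A_\mu,\sigma)$ and $\Sigma_M=(\gamma_\mu,i)$, with $M=0,\dots,5$. Then \eqref{susy} and $L_2$ are the reductions of the $(1,0)$ vector multiplet and its free Lagrangian, and \eqref{S2} applies unchanged. The spectrum is a graviton multiplet and one tensor multiplet. Define $C^M$ as the symmetric trilinear form of the Lorentz vector
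\begin{equation}
J^M=A^ML_2-\tfrac1{24}\e^{MNPQRS}A_NF_{PQ}F_{RS}-\tfrac18\bar\psi\Sigma^{MNP}\psi F_{NP}-\tfrac12\bar\psi^i\Sigma^M\psi^jY_{ij},\nonumber
\end{equation}
where $\Sigma^{5\mu\nu}=i\gamma^{\mu\nu}$. For fields independent of $x^5$ we have $J^5=L_3$. By Lorentz covariance, the vertex $n_MC^M$ is supersymmetric and gauge invariant whenever $n$ is spacelike and orthogonal to all three momenta. By linearity this holds for every $n$ orthogonal to them. Now take
\begin{equation}
S_3=g\int\e_{MNPQRS}\,C^M(\Phi^N,\pd^P\Phi^Q,\pd^R\Phi^S).
\end{equation}
In momentum space, with polarizations $\eb_i$ for the extra indices, $C^M$ is contracted with $n_M=\e(M,\eb_1,p_2,\eb_2,p_3,\eb_3)$. This vector is orthogonal to all three momenta, even off shell, and it vanishes under $\eb_i\to p_i$. Hence $S_3$ has all the symmetries of $S_2$. The term $A^ML_2$ antisymmetrizes the two indices of one $e_{MN}$, so it always involves $B_{MN}$. The $h^3$ part is again a multiple of \eqref{S4}. This proves Theorem 1.

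\paragraph{Sixteen supercharges}
Return to $D=5$, and let $\Phi(x)$ take values in the graded tensor product of two vector multiplets. Consider
\begin{equation}
S=\int\Big(\tfrac12\big\langle\Phi,\tfrac{K\otimes K}{\Box}\,\Phi\big\rangle+g\,(C\otimes C)(\Phi,\Phi,\Phi)\Big),
\label{S16}
\end{equation}
where a derivative in either factor acts on the corresponding $\Phi$. The $A\otimes A$ component is $e_{\mu\nu}$, and the $h^3$ part is again a multiple of \eqref{S4}. The action is invariant under \eqref{susy} and under gauge transformations, acting on either factor.

The vertex is local. The kinetic term becomes local after adding fields that do not enter the vertex. There are four cases.
\begin{itemize}
\item If one factor is $\sigma$, the kinetic operator is $K$ of the other factor, which is already local.
\item Otherwise, if one factor is $A_\nu$, use \eqref{S2} for the relevant component of the other factor. Eliminating $Z$ gives $K\otimes(\eta_{\nu\rho}-\pd_\nu\pd_\rho/\Box)$, as required.
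\item Otherwise, if one factor is $Y$, the inverse kinetic operator $\Delta=K'/2$ is polynomial. Use $\langle Z,\Phi\rangle-\frac12\langle Z,\Delta Z\rangle$, which has no propagating modes.
\item The bispinor $\psi\otimes\psi$ decomposes into four copies of real $r$-forms $F_r$, with $r=0,1,2$. Conjugation by $\slashed p$ is a reflection up to sign, so the kinetic operator is $\rho_r(1-2P_r)$. Here $P_r$ projects onto exact forms and $\rho_r$ is a nonzero real constant. This operator results from eliminating $\omega_{r-1}$ in
\begin{equation}
\rho_r\big[\tfrac12F_r^2-2F_r\cdot\mathrm d\omega_{r-1}+(\mathrm d\omega_{r-1})^2\big],\qquad\omega_{-1}=0.\nonumber
\end{equation}
Eliminating $F_r$ instead gives $-\rho_r(\mathrm d\omega_{r-1})^2$, which describes four scalars and four vectors in total.
\end{itemize}
The propagating states are the $8\times8$ products of on-shell vector multiplet states. They form an $\mathcal N=4$ graviton multiplet and one vector multiplet. Their norms are positive, because the residue of the propagator is the graded tensor product of two positive residues. In particular $\rho_1,\rho_2>0$: the sign from exchanging the two odd factors compensates the two factors of $i$ in the fermion residues.

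\section{Scattering Amplitudes}
\label{sec:A}

The currents produced by $C\otimes C$ are conserved in each factor, even off shell. Between such currents the propagator of $\Phi$ is $K'\otimes K'/\Box$. Both the vertex and the numerator of the propagator factorize. Up to a normalization of $g$ and an overall phase, the tree amplitudes are therefore
\begin{equation}
M_n=g^{n-2}\sum_{\Gamma}\frac{n_\Gamma\,\bar n_\Gamma}{\prod_{e\in\Gamma}p_e^2}.
\label{DC}
\end{equation}
The sum runs over trivalent trees, and the product over their internal edges. The numerator $n_\Gamma$ is built from vertices $C$ and edges $K'$, evaluated on the first factors of the external states. Likewise $\bar n_\Gamma$ is evaluated on the second factors.

Each $n_\Gamma$ is separately gauge invariant and supersymmetric. To see this, root the tree at an external leg. A vertex maps two vector multiplets to a source, and $K'$ maps that source to a vector multiplet modulo gauge transformations. Both maps commute with supersymmetry, and the final pairing with the root is invariant. So $M_n$ is annihilated by the eight supercharges of the first factor and by the eight of the second. The two sets anticommute, and each squares to the momentum. This proves Theorem 2.

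We add three remarks.

1. Eq.~\eqref{DC} is a double copy, but unlike that of Ref.~\cite{BCJ} it needs no Jacobi identities, because each graph is gauge invariant by itself.

2. The sixteen supersymmetries act linearly on $\Phi$ in \eqref{S16}. We do not claim that they close off shell on the additional fields of the local action.

3. Supersymmetry does not restore asymptotic causality. At large $s$, the $t$-channel numerators of graviton scattering are dominated by the exchange of $A_\mu$ in each factor, with currents along the incoming momenta. This is graviton exchange between two vertices \eqref{S4}, which gives the time advance found in Ref.~\cite{BX}.

\section{Obstruction in Ten Dimensions}
\label{sec:O}

We first state the assumptions of Theorem 3 precisely. Tree amplitudes are Lorentz invariant, gauge invariant, and obey the supersymmetric Ward identities. They have an expansion in terms $M_n^{(d)}$ of degree $d$ in the momenta. Their only singularities are massless propagator poles with factorized residues, and a term without poles is a polynomial. The number of vertices and of derivatives is unrestricted, and the gauge transformations may be deformed. We use complex kinematics.

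The graviton multiplet is the super Yang-Mills multiplet tensored with a vector, and supersymmetry acts on the first factor. Its bosons have polarizations $\e\otimes\eb$, and gravitons have $\eb=\e$ with $\e^2=0$. Let
\begin{equation}
s_{ij}=p_i\cdot p_j,\qquad a_{ij}=\e_i\cdot p_j,\qquad F_i=p_i\wedge\e_i,\qquad f_{ij}=-\tfrac12\tr F_iF_j,\nonumber
\end{equation}
so that $f_{ij}=s_{ij}\,\e_i\cdot\e_j-a_{ij}a_{ji}$. A bar on these quantities means $\e\to\eb$. Define
\begin{align}
X_1&=f_{12}f_{34}+f_{13}f_{24}+f_{14}f_{23},\nonumber\\
X_2&=\tr(F_1F_2F_3F_4+F_1F_3F_2F_4+F_1F_2F_4F_3),\nonumber
\end{align}
and $T=X_2-X_1$, which is the usual $t_8F^4$. As shown in \ref{app:low}, supersymmetry and factorization give
\begin{align}
M_3&=\AYM\big(\alpha_2\bar{\mathcal A}_{\rm YM}+\alpha_4\bar{\mathcal A}_{\rm SS}\big),\label{M3}\\
M_4^{(6)}&\propto\alpha_4^2\,T\,\bar R,\qquad \bar R=\frac{\bar f_{12}\bar f_{34}}{s_{12}}+\frac{\bar f_{13}\bar f_{24}}{s_{13}}+\frac{\bar f_{14}\bar f_{23}}{s_{14}},\label{M46}\\
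M_4^{(8)}&=T\,(c\,\bar X_1+c'\,\bar T).\label{M48}
\end{align}
The last line defines $c$, and $c'$ is the coefficient of $t_8t_8R^4$. The same appendix shows that vector multiplets are never exchanged in a channel with two external graviton multiplets.

At higher multiplicity we need only one Ward identity. Let $\zeta$ be a pure spinor with the chirality of the supersymmetry parameter, and let $W$ be the null five-plane of vectors $w$ with $\slashed w\zeta=0$. The supercharge $Q=\zeta^\alpha Q_\alpha$ squares to zero. It maps the boson $\e\otimes\eb$ to a fermion with wave function proportional to $\slashed p\slashed\e\zeta$. A boson with $\e\in W$ is thus $Q$-closed. It is also $Q$-exact if $p\notin W$, since then some supercharge has a nonzero anticommutator with $Q$. Hence
\begin{equation}
M_n=0\qquad\text{if }\e_1,\dots,\e_n\in W.
\label{Ward}
\end{equation}

Let $M(u,v)$ be the amplitude $M_5^{(8)}$ for four gravitons and a fifth boson of momentum $k$ and polarization $u\otimes v$. It depends on ten vectors, so its parity-odd part is
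\begin{equation}
M_{\rm odd}(u,v)=\e(u,v,\e_1,\dots,\e_4,p_1,\dots,p_4)\,X .
\label{GS}
\end{equation}
The function $X$ has no poles, because \eqref{M3}--\eqref{M48} are parity even. \ref{app:X} shows that $X=x_1X_1+x_2X_2$ with constants $x_1,x_2$. So \eqref{GS} is a Green-Schwarz vertex $B\wedge R^4$ \cite{GS}. We now derive two opposing statements about it.

\paragraph{Five points}
\emph{If the residues of $M(u,v)$ are a nonzero multiple of those for $\alpha_2=0$, $\alpha_4\neq0$, then gauge invariance and \eqref{Ward} imply $X\neq0$.}

The idea is to compute a component of $M(u,v)$ to which no contact term can contribute. We use a momentum shift of the type introduced in Ref.~\cite{CKNST}. The input is the soft limit of a graviton $i$, derived in \ref{app:soft}:
\begin{align}
M&=\gamma\,T\,\Sigma_i+O(p_i^2),\qquad
\Sigma_i=\sum_{j\ne i}\frac{w_j\cdot\eb_j}{s_{ij}}\,\bar R\big|_{\eb_j\to w_j},\nonumber\\
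w_j&=s_{ij}\,\e_i-(\e_i\cdot p_j)\,p_i .
\label{soft}
\end{align}
Here $\gamma\ne0$ is a constant, $p_5=k$, $\eb_5=v$, and $T,\bar R$ are evaluated on the four hard legs.

Take generic momenta, spanning a four-dimensional space $U$. For $i,j\le4$ choose
\begin{equation}
\e_i\cdot\e_j=0,\qquad v\cdot p_j=0,\qquad v\cdot\e_j=\delta_{j2},
\label{config}
\end{equation}
and let the only nonzero $a_{ij}$ be $a_{12},a_{34},a_{21},a_{23},a_{41},a_{43}$. Every symmetric $10\times10$ matrix is the Gram matrix of ten vectors in $\mathbb C^{10}$. So such data exist, and the products of one further vector may also be prescribed.

Let $u=\sum_j\beta_jp_j$ be null, orthogonal to $k$ and not proportional to $k$. For generic momenta the $\beta_j$ are distinct, and adding a multiple of $k$ makes them nonzero. The shift
\begin{equation}
p_j\to\tau_jp_j,\qquad \tau_j=1+z\beta_j,\qquad k\to k-zu
\end{equation}
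preserves all on-shell conditions. Put $G(z)=M(u,v)/\prod_{j}\tau_j^2$. As $z\to\infty$, $G$ tends to an amplitude whose fifth leg has momentum $-u$ and first polarization $u$. This vanishes by gauge invariance. The channels $(j5)$ have zero residue, because $\bar{\mathcal A}_{\rm SS}$ contains the factor $v\cdot p_j$. The only possible poles of $G$ are thus at $\tau_i=0$. By \eqref{soft} they are simple, with residues fixed by $T\Sigma_i$.

To evaluate $\Sigma_i$, note that $w_j\cdot\e_j=-a_{ij}a_{ji}$ for $j\le4$, and that $w_j\cdot v=s_{ij}\delta_{i2}$ for all $j$. When leg 5 keeps its polarization $v$,
\begin{equation}
\bar R=\sum_m(\eb_m\cdot v)\,\bar f_{ll'},
\label{Rv}
\end{equation}
where $m,l,l'$ are the three hard gravitons.

For $i\ne2$, the term $j=5$ vanishes, and in \eqref{Rv} only $m=2$ with $j\neq2$ survives. A nonzero $a_{ij}a_{ji}$ then requires $\{i,j\}=\{3,4\}$. That term is proportional to $\bar f_{1j}$ with $\eb_j=w_j$. It vanishes because $\e_1$ is orthogonal to $p_3,p_4,\e_3,\e_4$. Hence $\Sigma_i=0$.

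For $i=2$, only $j=1$ and $j=5$ contribute. By \eqref{Rv}, the first gives $a_{12}a_{21}a_{34}a_{43}$. In the second we have $f_{13}=f_{14}=0$, and $\e_1\cdot k=0$ at $p_2=0$. It therefore equals
\begin{equation}
f_{34}\,(\e_1\cdot w_5)=-a_{34}a_{43}\,a_{12}(a_{21}+a_{23}).\nonumber
\end{equation}
So $\Sigma_2=-a_{12}a_{23}a_{34}a_{43}$. In $T$ the vector $\e_1$ can contract only with $u$, which gives
\begin{equation}
T=2(u\cdot\e_1)\;p_1\!\cdot\!F_3F_4\!\cdot\!p_1=2(u\cdot\e_1)\,s_{13}\,a_{34}a_{41},\qquad u\cdot\e_1=\beta_2a_{12}.\nonumber
\end{equation}
Under the shift, $\Sigma_2$ scales by $\tau_2\tau_3^2\tau_4$ and $T$ scales by $\tau_1^2\tau_3\tau_4$. Near its only pole, $G$ is thus proportional to $\beta_2\tau_3/\tau_2$. At that pole $\beta_2\tau_3=\beta_2-\beta_3$. Evaluating $G$ at $z=0$, we obtain
\begin{equation}
M(u,v)=-2\gamma\,(\beta_2-\beta_3)\,s_{13}\,a_{12}^2a_{34}^2\,a_{23}a_{41}a_{43}.
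\label{value}
\end{equation}
Both sides are linear in $u$, and null vectors span $U\cap k^\perp$. So \eqref{value} holds for every $u\in U$ orthogonal to $k$.

Now specialize to
\begin{equation}
u=s_{35}p_1-s_{15}p_3,\quad a_{12}=a_{34}=1,\quad a_{21}=a_{41}=s_{15},\quad a_{23}=a_{43}=s_{35}.\nonumber
\end{equation}
Then $u\cdot\e_j=0$ for all $j$, $u^2\neq0$, and $M(u,v)=-2\gamma s_{13}s_{15}^2s_{35}^2\ne0$. Let $n$ be orthogonal to all $p_j$, $\e_j$ and $v$, with $n^2=-u^2$. The vectors $\e_1,\dots,\e_4,u+n$ lie in a null five-plane. The reflection $n\to-n$ reverses its chirality, so for one sign of $n$ the identity \eqref{Ward} applies. It gives $M(n,v)=-M(u,v)\ne0$. The parity-even part of $M(n,v)$ vanishes, since $n$ is orthogonal to every other vector. Hence $X\ne0$.

\paragraph{Six points}
\emph{If $\alpha_4\neq0$, then $X=0$, for any value of $\alpha_2$.}

This is the classical Green-Schwarz anomaly, seen as a conflict between factorization and locality as in Ref.~\cite{HM}. We must show that no contact term removes it.

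Consider the parity-odd part of the six-graviton amplitude $M_6^{(10)}$. Three-particle channels do not contribute, since a four-point amplitude with three gravitons involves at most eight vectors. In a channel $(ij)$, the amplitude \eqref{M3} inserts into the five-point amplitude the polarization
\begin{equation}
\mathcal J\otimes(\alpha_2\mathcal J+\alpha_4f_{ij}\,p_i),\qquad \mathcal J=(\e_i\cdot\e_j)p_i+a_{ij}\e_j-a_{ji}\e_i.\nonumber
\end{equation}
A parity-odd five-point amplitude of any degree is antisymmetric in $u,v$, so $\alpha_2$ drops out. Let $\mathcal F_{ij}=\bigwedge_{l\ne i,j}F_l$, and let $X_{ij}$ be $X$ evaluated on the legs other than $i,j$. Up to a common nonzero factor, the residue is
\begin{equation}
N_{ij}=f_{ij}X_{ij}\,*\!\big[(a_{ij}\e_j-a_{ji}\e_i)\wedge p_i\wedge\mathcal F_{ij}\big].\nonumber
\end{equation}

Define the gauge variation $\delta_i=p_i\cdot\pd/\pd\e_i$, and
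\begin{equation}
\lambda_i=*\bigwedge_{l\ne i}F_l,\qquad I_i=\sum_{j\ne i}f_{ij}X_{ij},\qquad I=\sum_{i<j}f_{ij}X_{ij}.\nonumber
\end{equation}
Momentum conservation gives $(p_i+p_j)\wedge\mathcal F_{ij}=0$. It follows that $N_{ij}=N_{ji}$ and $\delta_iN_{ij}=s_{ij}f_{ij}X_{ij}\lambda_i$. It also follows that $*[\e_i\wedge\e_6\wedge\mathcal F_{i6}]$ varies into $-\lambda_i$ under $\delta_i$ and into $\lambda_6$ under $\delta_6$. Therefore
\begin{equation}
P=\sum_{i<j}\frac{N_{ij}}{s_{ij}}+\sum_{i\le5}I_i\,*\![\e_i\wedge\e_6\wedge\mathcal F_{i6}]\nonumber
\end{equation}
has the required residues, and obeys $\delta_iP=0$ for $i\le5$ and $\delta_6P=2\lambda_6I$. A gauge invariant amplitude exists only if there is a polynomial $L$ of degree ten with
\begin{equation}
\delta_iL=0\quad(i\le5),\qquad\delta_6L=2\lambda_6I.
\label{Leq}
\end{equation}

Fix generic null vectors $q_1,\dots,q_5$ and polarizations for them. Let $\Pi$ be a generic null two-plane in the span of the $q_j$. Take $p_6=-\sum_j\tau_jq_j\in\Pi$, $p_j=\tau_jq_j$ and $\e_6\in\Pi$. All on-shell conditions hold, and the $\tau_j$ are pairwise non-proportional linear functions on $\Pi$.

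By the lemma of \ref{app:soft}, $L$ vanishes to second order at each $\tau_j=0$. Since its degree is ten,
\begin{equation}
L=\ell(\e_6,\e_6)\prod_j\tau_j^2,\nonumber
\end{equation}
where $\ell$ is a constant symmetric bilinear form on $\Pi$. The product $\lambda_6I$ also scales as $\prod_j\tau_j^2$. So \eqref{Leq} equates $\ell(p_6,\e_6)$ with $\lambda_6I$ evaluated at $p_j=q_j$. The former is symmetric in $p_6,\e_6$, while the latter depends on them only through $F_6=p_6\wedge\e_6$. Both must vanish.

Generically $\lambda_6\ne0$, and the bivectors of null two-planes span all bivectors of a five-dimensional space. We conclude that
\begin{equation}
I\big|_{F_6=p_l\wedge p_m}=0\qquad(l,m\le5)
\label{Izero}
\end{equation}
for arbitrary on-shell $(p_j,\e_j)$, $j\le5$, with no momentum constraint. \ref{app:X} shows that this forces $x_1=x_2=0$.

\paragraph{Proof of Theorem 3}
Let $\alpha_4\ne0$. The six-point statement gives $X=0$. If $\alpha_2$ vanished, the five-point statement would give $X\ne0$. Hence $\alpha_2\ne0$.

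By \eqref{M3}--\eqref{M48}, the residues of $M(u,v)$ are linear in the triple $(\alpha_4^3,\ \alpha_2c,\ \alpha_2c')$. Consider the triples for which there is a parity-even, gauge invariant $M(u,v)$ with these residues that obeys \eqref{Ward}. They form a linear subspace $\mathcal V\subset\mathbb C^3$, and the triple of our theory belongs to it. The five-point statement says that $(1,0,0)\notin\mathcal V$.

We now use two standard facts about genus-zero string amplitudes in the NS sector, which are supersymmetric, factorize, and contain no $\e$ tensor \cite{GW,GSl}. Type II theory has $\alpha_4=c=0$ and $\alpha_2c'\ne0$, so $(0,0,1)\in\mathcal V$. The heterotic string has $\alpha_4\neq0$, so $(1,c_{\rm h},0)\in\mathcal V$ for some $c_{\rm h}$, which cannot be zero. As $\mathcal V\neq\mathbb C^3$, these two vectors span it. Hence $\alpha_2c=c_{\rm h}\alpha_4^3$, which completes the proof.

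We add three remarks.

1. The conclusion $\alpha_2\ne0$ uses no input from string theory. It shows that the divergence of $c$ as $\alpha_2\to0$ cannot be avoided by any choice of higher vertices.

2. The pairing of $t_8$ structures with $B\wedge R^4$ is familiar from Ref.~\cite{dRSW}, and terms of order $\alpha'^3$ already appear in the completion of Ref.~\cite{BdR}. Theorem 3 shows that the value of $c$ is forced. A cubic relation of the same form was found for four-gluon couplings in $D=4$, assuming a scalar parity condition \cite{CHW}. For the ten-dimensional graviton multiplet, six-point gauge invariance takes the place of that assumption.

3. The theorem concerns tree amplitudes. It does not forbid the one-loop Green-Schwarz term, whose variation cancels a quantum anomaly.

\section{Summary}
\label{sec:S}

The $S^{(3)}_4$ theory has an exact cubic completion with eight supercharges in $D=5$ and $D=6$. These are all the dimensions in which both the vertex and such a superalgebra exist. Half-maximal supersymmetry is possible in the lowest dimension, $D=5$, and impossible in the highest, $D=10$. In the latter case the three- and four-point amplitudes are consistent, and the obstruction requires five and six points together.

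We have not settled the case of sixteen supercharges in $6\le D\le9$. The construction \eqref{S16} relies on the five-dimensional Chern-Simons vertex, while the obstruction relies on an $\e$ tensor with ten indices. It would also be useful to know whether higher-point consistency in $D=10$ fixes further couplings without any parity assumption.

\appendix

\section{Three- and Four-Point Amplitudes}
\label{app:low}

At momentum $p$, the supercharges generate the Clifford algebra of the eight-dimensional space of chiral spinors modulo $\ker\slashed p$. The super Yang-Mills multiplet is its irreducible module. Thus $n$ multiplets form the irreducible module for a space of dimension $8n$. By momentum conservation, the total supercharges span a null subspace of dimension $16-\dim\bigcap_i\ker\slashed p_i$. This is $12$ for $n=3$ and $16$ for $n=4$. In both cases the subspace is maximal, so the Ward identities have a unique solution up to scale. It is the super Yang-Mills amplitude. Hence $M_3=\AYM R_3$ and $M_4=TR_4$, where $R_n$ is a gauge invariant function of the barred polarizations and the momenta.

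The only choices for $R_3$ are $\bar{\mathcal A}_{\rm YM}$ and $\bar{\mathcal A}_{\rm SS}$ \cite{CEMZ}, which gives \eqref{M3}. If leg 3 is a vector multiplet, its second factor is a scalar and $R_3\propto(\eb_1\cdot p_2)(\eb_2\cdot p_1)$. This is symmetric in legs 1 and 2, while $\AYM$ is antisymmetric. Bose symmetry therefore excludes this coupling.

At $s_{12}=0$, gluing two factors $\AYM$ gives a multiple of $T/s_{13}$. Gluing two factors $\bar{\mathcal A}_{\rm SS}$ gives $\bar f_{12}\bar f_{34}s_{13}$. So \eqref{M46} has the correct residues, and $M_4^{(8)}$ has no poles.

It remains to find the contact terms. If $TR_4$ is a polynomial, then so is $R_4$. Indeed, for $\e_i$ equal in pairs and otherwise orthogonal to all vectors, $T$ reduces to a multiple of $s_{12}s_{13}$, $s_{12}s_{14}$ or $s_{13}s_{14}$, and these have no common factor. In $D=10$ there is no polynomial four-photon amplitude of degree below four, and there are exactly two of degree four \cite{Chow}. These are $\bar X_1$ and $\bar T$. This proves \eqref{M46} and \eqref{M48}.

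\section{Soft Limits}
\label{app:soft}

The following is a version of Low's argument \cite{Low}.

\emph{Lemma. Let $H$ be gauge invariant in a graviton leg $i$. Let $p_i\to0$ at a point where the other momenta are not all parallel. If $H$ is analytic there, apart from pole terms of order $p_i^2$, then $H=O(p_i^2)$.}

At such a point the total momentum of the other legs can be varied freely. Their data can thus be chosen as analytic functions of $p_i$ and of the lower-point kinematics. If $H$ had a term of order zero or one in $p_i$, the lowest such term would be a polynomial in $(p_i,\e_i)$ annihilated by $\delta_i$. Restrict it to any null two-plane containing $p_i$ and $\e_i$. At order zero it is a quadratic form $b$ with $b(p_i,\e_i)=0$, so it vanishes. At order one it is a trilinear form with $b(p_i;p_i,\e_i)=0$. It is then antisymmetric in its first two slots and symmetric in its last two, so it also vanishes. This proves the lemma.

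For $\alpha_2=0$, the amplitude \eqref{M3} with a soft graviton $i$, a hard leg $j$ and an internal leg $I$ is
\begin{equation}
-\alpha_4(\e_i\cdot p_j)^2(\eb_j\cdot p_i)(\eb_I\cdot p_i)(\e_j\cdot\e_I)+O(p_i^3).\nonumber
\end{equation}
At $s_{ij}=0$ the leading term equals $-\alpha_4(w_j\cdot\eb_j)(w_j\cdot\eb_I)(\e_j\cdot\e_I)$. For a suitable $\gamma\neq0$, the pole terms of $M-\gamma T\Sigma_i$ are therefore of order $p_i^2$. This difference is gauge invariant in leg $i$ because $w_j$ is. The lemma gives \eqref{soft}. Such corrections to the soft graviton theorem were studied in Ref.~\cite{EJN}.

\section{The Green-Schwarz Vertex}
\label{app:X}

The function $X$ in \eqref{GS} is a polynomial of degree four in $p_1,\dots,p_4$. It is linear in each $\e_j$, gauge invariant, and defined modulo $k^2=2\sum_{i<j}s_{ij}$. At $p_j=0$ it is a linear form in $\e_j$ that vanishes on every null direction, by gauge invariance. So $X|_{p_j=0}=k^2V_j$ for some polynomial $V_j$.

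On $p_i=p_j=0$ the polynomial $k^2$ is still nonzero, so $V_i=V_j$ there. By inclusion-exclusion, a single polynomial $V$ restricts to every $V_j$. Then $X-k^2V$ vanishes whenever one momentum does, so it is linear in each momentum. Its gauge variations are homogeneous in each $p_j$ and divisible by $k^2$, and hence vanish identically. It is therefore multilinear in $F_1,\dots,F_4$. Lorentz invariance and Bose symmetry leave $X=x_1X_1+x_2X_2$.

Finally we solve \eqref{Izero}. Take $p_4,\e_4,p_5,\e_5$ orthogonal to the vectors of legs $1,2,3$, with $f_{45}\ne0$. For $l,m\le3$,
\begin{equation}
I=f_{45}\,(3x_1X_1+x_2X_2)(F_1,F_2,F_3,F_6).\nonumber
\end{equation}
Among legs $1,2,3$, let the only nonzero products be the $s_{ij}$, $a_{13}$ and $\e_2\cdot\e_3$. Then
\begin{align}
X_1&=(\e_2\cdot\e_3)\,s_{23}\,f_{16},\nonumber\\
X_2&=-(\e_2\cdot\e_3)\;p_3\!\cdot\!(F_1F_6+F_6F_1)\!\cdot\!p_2.\nonumber
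\end{align}
For $F_6=p_1\wedge p_2$ we find $X_1=0$ and $X_2=-(\e_2\cdot\e_3)a_{13}s_{12}^2\neq0$, so $x_2=0$. For $F_6=p_2\wedge p_3$ we find $X_1=(\e_2\cdot\e_3)a_{13}s_{12}s_{23}\neq0$, so $x_1=0$.

\end{document}
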